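\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\KDE}{\mathsf{KDE}}
\newcommand{\GKDE}{\mathsf{GaussianKDE}}
\newcommand{\OV}{\mathsf{OV}}
\newcommand{\IP}{\mathsf{IP}}

\title{A Short Proof of the Finer-Grained Hardness\\ of Kernel Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batch Kernel Density Estimation (KDE) asks for the product of an $n\times n$ kernel matrix with a vector $u$, up to error $\eps\|u\|_1$ in each entry. The matrix is specified by $2n$ points of $\R^m$ at squared distance at most $B$. Alman and Guan [CCC 2024] proved that the Strong Exponential Time Hypothesis (SETH) rules out truly subquadratic algorithms for Gaussian KDE when $m\ge C\log n$ and $1/\eps>\Omega(m/B)^m$. They also treated low dimensions and two other kernels. Their proofs reduce from Bichromatic Closest Pair and bound the inverse of a `counting matrix' through determinant formulas and Schur polynomials.

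We give simpler proofs of these theorems, with no determinants and no matrix to invert.
\begin{itemize}
\item For the Gaussian kernel, we reduce directly from Orthogonal Vectors. Each data vector is replaced by a few weighted, equally spaced multiples of itself. The kernel density at a query is then \emph{exactly} a known multiple of the number of vectors orthogonal to it. The weights come from one explicit product, and the error analysis is one line. Changing the weights gives the low-dimensional theorem.
\item For the Rational Quadratic and $t$-Student kernels, one argument based on Lagrange interpolation covers both kernels in both regimes.
\end{itemize}
All results hold under the Orthogonal Vectors Conjecture, which is implied by SETH.
\end{abstract}

\section{Introduction}

A standard way to estimate an unknown density from a sample is to center a kernel at each sample point and add the kernels up. Evaluating such sums at many points is a basic task in statistics, and it is closely related to computing attention in transformers \cite{AS23}. We consider radial kernels $f(\|x-y\|_2^2)$, in particular the Gaussian kernel $f(x)=e^{-x}$, the Rational Quadratic kernel $f(x)=(1+x)^{-\sigma}$, and the $t$-Student kernel $f(x)=1/(1+x^\rho)$.

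\begin{definition}[$\KDE_f(n,m,B,\eps)$]\label{def:kde}
The input consists of queries $x_1,\dots,x_n\in\R^m$, data points $y_1,\dots,y_n\in\R^m$ and weights $u\in\R^n$, where $\|x_i-y_j\|_2^2\le B$ for all $i,j$. With $K[i,j]=f(\|x_i-y_j\|_2^2)$, the task is to find $v\in\R^n$ such that $\|v-Ku\|_\infty\le\eps\|u\|_1$. We write $\GKDE$ when $f(x)=e^{-x}$.
\end{definition}

\subsection{Algorithms}

Direct summation takes about $n^2$ steps. For the Gaussian kernel, the best alternative depends on the dimension.

\paragraph{Low dimension: $m=o(\log n)$}
Multipole expansions \cite{GR87,GS91} give running time $n\log^{O(m)}(n/\eps)$.

\paragraph{Moderate dimension: $m=\Theta(\log n)$}
For $B=o(\log n)$, polynomial approximation of the kernel gives almost linear time as long as $1/\eps=(m/B)^{o(m)}$; see \cite{AA22} and \cite[Appendix C]{AG24}.

\paragraph{High dimension: $m=\omega(\log n)$}
Here one uses random sampling or coresets \cite{PT20}, at a cost polynomial in $1/\eps$.

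\subsection{Lower bounds}\label{sec:prev}

Backurs, Indyk and Schmidt \cite{BIS17} observed that a rapidly decaying kernel detects a close pair of points, and so reduced Bichromatic Closest Pair (BCP) to KDE. Aggarwal and Alman \cite{AA22} sharpened this using the hardness of approximate BCP \cite{Rub18}. The argument needs $B=\Omega(\log n)$. To dispense with rapid decay, Alman, Chu, Schild and Song \cite{ACSS20} ran KDE on several rescalings of the input. The answers are the image of the histogram of distances under the \emph{counting matrix} $M=[f(\alpha_\ell p)]_{\ell,p}$, so the accuracy needed depends on the norm of $M^{-1}$.

Alman and Guan \cite{AG24} obtained nearly tight lower bounds by estimating this norm. They write each entry of $M^{-1}$ as a ratio of determinants and treat each kernel separately. For the Gaussian kernel, they evaluate a generalized Vandermonde determinant as a Schur polynomial (an elementary symmetric one), and choose the scales $\alpha_\ell$ to make the Vandermonde nodes equally spaced. For the $t$-Student kernel they use Cauchy's determinant. For the Rational Quadratic kernel they modify the reduction and compare two infinite Cauchy--Binet expansions in Schur polynomials. We know of no later simplification of these proofs.

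\subsection{Our contribution}

We reprove the four theorems in the introduction of \cite{AG24} (Theorems 1.5--1.8 of the arXiv version). The contribution is the proofs, which also give explicit constants. We assume the Orthogonal Vectors Conjecture (OVC, Conjecture~\ref{conj:ovc}). Since SETH implies OVC, the statements under SETH follow.

\paragraph{Gaussian kernel}
The main theorem is the following.

\begin{theorem}\label{thm:main}
Assume OVC. For every $q\in(0,1)$ there is $C_1>0$ such that $\GKDE(n,m,B,\eps)$ has no $O(n^{2-q})$-time algorithm if $B>0$, $m>C_1\log n$, and
\[
1/\eps>\bigl(100\max\{m/B,\,1\}\bigr)^m .
\]
\end{theorem}

For $B\le m$, which includes the range of the formal statement \cite[Theorem 5.2]{AG24}, this is their threshold $(m/B)^m C_2^m$ with $C_2=100$. That formula cannot hold for arbitrarily large $B$, since the problem is trivial when $\eps\ge1$.

\begin{theorem}\label{thm:low}
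Assume OVC. For every $q\in(0,1)$, $\GKDE(n,m,B,\eps)$ has no $O(n^{2-q})$-time algorithm if $B\ge1$ and
\begin{equation}\label{eq:low}
100^{\log^*n}<m\le\log n,\qquad \log\log(1/\eps)>\frac{\log n}{m}\cdot\log m\cdot 9^{\log^*n}.
\end{equation}
\end{theorem}

The condition $B\ge1$ is also made in \cite[Theorem 5.2]{AG24}.\footnote{The restatements in Sections 5 and 6 of \cite{AG24} print the lower limit on $m$ as $C_3\log^*n$. We read this as $C_3^{\log^*n}$, which is the limit in their introduction and in the reduction that those proofs invoke.}

\paragraph{Rational Quadratic kernel and $t$-Student kernel}
We state the two remaining theorems together.

\begin{theorem}\label{thm:smooth}
Assume OVC. Let $f(x)=(1+x)^{-\sigma}$ or $f(x)=1/(1+x^\rho)$, for a constant $\sigma\ge1$ or $\rho\ge1$. For every $q\in(0,1)$ there are $C_1,C_2>0$ such that $\KDE_f(n,m,1,\eps)$ has no $O(n^{2-q})$-time algorithm if either
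\begin{enumerate}
\item[(1)] $m>C_1\log n$ and $1/\eps>n^{C_2}$, or
\item[(2)] $m$ and $\eps$ satisfy \eqref{eq:low}.
\end{enumerate}
\end{theorem}

\subsection{Techniques}

We do not recover the histogram of distances. We compute only the one count that decides the hard problem, and we do so in three steps.

\paragraph{Step 1: Moving along a ray raises the kernel to a power}
Up to a factor depending only on $x$ and a factor depending only on $y$, the Gaussian kernel is $e^{2\ip xy}$. Replacing $y$ by $\ell y$ raises this to the power $\ell$. Weighted points at $0,y,2y,\dots$ therefore evaluate any desired polynomial in $e^{2\ip xy}$.

\paragraph{Step 2: A product that detects orthogonality}
For $z>1$ and $s\in\{0,\dots,d\}$, the product
\[
\prod_{k=1}^d\frac{z^k-z^s}{z^k-1}
\]
is $1$ if $s=0$ and $0$ otherwise. It is a polynomial in $z^s$, and the size of its coefficients can be bounded one factor at a time. Steps 1 and 2 are the entire proof of Theorem~\ref{thm:main}.

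\paragraph{Step 3: Other kernels through moments}
For the other two kernels, we view the kernel density as a function of the scale. Its Taylor coefficients are known multiples of the moments of the distances. We read them off by interpolation on a short interval, and then sum a polynomial as before.

\subsection{Discussion}

\paragraph{Earlier ideas used here}
Taking linear combinations of rescaled kernel sums is due to \cite{ACSS20}. Counting separately for each query, and exploiting the Vandermonde structure of the Gaussian kernel, are due to \cite{AG24}. Bounding the coefficients of a Lagrange polynomial factor by factor is classical \cite{Gau62}. The factorization in Step 1 is standard, as is adding coordinates to equalize norms (see, e.g., \cite{NS15}). In low dimension we use, as \cite{AG24} does, the Chinese remainder encoding of Chen \cite{Che20}, which builds on Williams \cite{Wil18}. Appendix~\ref{app} proves it in full, and we claim no novelty for it.

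\paragraph{SETH vs.\ OVC}
Refutations of SETH were announced in October 2026 \cite{Ope26}, while OVC remains open; see \cite{Chu26} for an account. We make no use of these announcements. Our proofs are unconditional reductions from Orthogonal Vectors, so they do not depend on the status of SETH.

\paragraph{Inner products vs.\ distances}
In low dimension, \cite[Appendix B]{AG24} passes from integer inner products to BCP by a step that squares the dimension. As far as we can see, that step gives $(\log n)/\sqrt m$ in place of $(\log n)/m$ in \eqref{eq:low}. We work with the inner products themselves and obtain the bound as stated. Saha, Xu and Ye \cite{SXY26} recently extended Chen's hardness result to all constructible superconstant dimensions using algebraic number theory; we do not need their result.

\paragraph{Weighted vs.\ unweighted KDE}
Our Gaussian instance has weights of both signs, as Definition~\ref{def:kde} permits. The hard instances of \cite{AG24} have uniform weights. The remark after Lemma~\ref{lem:ray} achieves this too, with one more coordinate.

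\section{Preliminaries}

\subsection{Notation and assumptions}

Logarithms are to base $2$, and $\log^*n$ is the number of times $\log$ must be applied to $n$ to reach a value at most $1$. We write $\N=\{0,1,2,\dots\}$. For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients. Then $\|P+Q\|\le\|P\|+\|Q\|$ and $\|PQ\|\le\|P\|\,\|Q\|$.

The parameters are efficiently computable functions of $n$, and $n$ is sufficiently large. An algorithm for KDE also solves instances with smaller $B$, larger $\eps$, or smaller $m$ (by implicit padding with zeros). An instance with $n$ queries and $Rn$ data points is solved by $R$ calls: split the data into groups of $n$ and add the answers, so that the errors sum to at most $\eps\|u\|_1$. Randomized algorithms are first amplified by taking medians of $O(\log n)$ runs.

Like \cite{AG24}, we compute with exact real numbers. This is only a convenience. In the reductions below, every number and the reciprocal of every divisor is at most $2^{\poly(D)}$ when $B\ge 1$, and every final error bound has constant slack. Thus $\poly(D)=n^{o(1)}$ bits of precision suffice, with coordinates rounded towards zero. For $B<1$, use $\poly(D,\log(1/B))$ bits.

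\subsection{SETH and known hard problems}

\begin{problem}[Orthogonal Vectors]
$\OV(n,d)$: given $a_1,\dots,a_n,b_1,\dots,b_n\in\{0,1\}^d$, decide whether $\ip{a_i}{b_j}=0$ for some $i,j$.
\end{problem}

\begin{conjecture}[OVC]\label{conj:ovc}
For every $\delta>0$ there is $c\ge1$ such that $\OV(n,\lceil c\log n\rceil)$ has no randomized $O(n^{2-\delta})$-time algorithm.
\end{conjecture}

SETH implies OVC \cite{Wil05,IPZ01}. Throughout, we fix $q\in(0,1)$, let $c$ be the constant of OVC for $\delta=q/2$, and put $d=\lceil c\log n\rceil$. In particular $n\le2^d$.

Theorem~\ref{thm:main} needs nothing more. The other theorems use an integer version of the problem.

\begin{problem}[Prescribed Inner Product]
$\IP(n,m,D)$: given $a_1,\dots,a_n,b_1,\dots,b_n\in\N^m$ of squared norm at most $D$, and a set $V\subseteq\{0,\dots,D\}$, decide whether $\ip{a_i}{b_j}\in V$ for some $i,j$.
\end{problem}

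All the inner products lie in $\{0,\dots,D\}$, and $\OV(n,d)$ is a special case of $\IP(n,d,d)$. The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}[after \cite{Che20}]\label{prop:chen}
Assume OVC, and let $m,\eps$ satisfy \eqref{eq:low}. There is an integer $D$ with $\log n\le D\le n^{o(1)}$ and $2^{D^2}<1/\eps$ such that $\IP(n,m-2,D)$ has no $O(n^{2-q/2})$-time algorithm.
\end{proposition}

\section{Main reduction: Gaussian kernel}\label{sec:main}

\begin{lemma}\label{lem:ray}
Let $B>0$, let $D\ge1$ be an integer, and put $z=e^{B/D^2}$. Let $a_1,\dots,a_n,b_1,\dots,b_n\in\R^m$ have nonnegative entries and squared norm at most $D$, and let $P(w)=\sum_{\ell=0}^Dc_\ell w^\ell$. One Gaussian KDE instance with parameters $m,B,\eps$, having $n$ queries and $(D+1)n$ data points, gives all the sums
\[
S_i=\sum_{j=1}^nP\bigl(z^{\ip{a_i}{b_j}}\bigr),\qquad 1\le i\le n,
\]
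to within $\eps\,n\,e^B\|P\|$.
\end{lemma}

\begin{proof}
For $1\le i,j\le n$ and $0\le\ell\le D$, take the queries, data points and weights
\[
x_i=\sqrt{\frac B{2D}}\;a_i,\qquad
y_{j\ell}=\frac\ell D\sqrt{\frac B{2D}}\;b_j,\qquad
u_{j\ell}=c_\ell\,e^{\|y_{j\ell}\|_2^2}.
\]
The points have squared norm at most $B/2$ and nonnegative inner products, so $\|x_i-y_{j\ell}\|_2^2\le B$. Expanding this squared distance gives
\[
e^{\|x_i\|_2^2}\,(Ku)_i=\sum_{j,\ell}c_\ell\,e^{2\ip{x_i}{y_{j\ell}}}=\sum_{j,\ell}c_\ell\,z^{\ell\ip{a_i}{b_j}}=S_i .
\]
The error bound follows from $e^{\|x_i\|_2^2}\le e^{B/2}$ and $\|u\|_1\le n\,e^{B/2}\|P\|$.
\end{proof}

\noindent\emph{Remark.} If we append $0$ to each $a_i$ and $(D-\|b_j\|_2^2)^{1/2}$ to each $b_j$, the inner products are unchanged and $u_{j\ell}$ depends only on $\ell$. The instance then splits into $D+1$ calls with uniform weights.

\subsection{Moderate and high dimension}

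\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_1=c$, so that $m\ge d$, and replace $B$ by $\min\{B,d\}$. Now $B\le d$ and $1/\eps>(100d/B)^d$. Given an instance of $\OV(n,d)$, apply Lemma~\ref{lem:ray} with $D=d$ and
\[
P(w)=\prod_{k=1}^d\frac{z^k-w}{z^k-1}.
\]
Since $P(1)=1$ and $P(z)=\dots=P(z^d)=0$, the sum $S_i$ is the number of $b_j$ orthogonal to $a_i$. Using $z^k-1\ge kB/d^2$, $kB\le d^2$ and $d!\ge(d/e)^d$, we get
\[
\|P\|\le\prod_{k=1}^d\Bigl(1+\frac2{z^k-1}\Bigr)\le\prod_{k=1}^d\frac{3d^2}{kB}\le\Bigl(\frac{3ed}B\Bigr)^d .
\]
As $ne^B\le(2e)^d$, the error is at most $\eps\,(6e^2d/B)^d<0.45$, and rounding recovers every $S_i$. The reduction takes $d+1$ calls of size $n$ and $n\cdot\poly(d)$ further time. An $O(n^{2-q})$-time KDE algorithm would thus solve $\OV(n,d)$ in time $O(n^{2-q/2})$, contradicting OVC.
\end{proof}

\subsection{Low dimension}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
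We may take $B=1$. Let $D$ be as in Proposition~\ref{prop:chen}. Given an instance of $\IP(n,m-2,D)$, apply Lemma~\ref{lem:ray} with
\[
P(w)=\sum_{s\in V}\ \prod_{\substack{0\le k\le D\\k\ne s}}\frac{w-z^k}{z^s-z^k}.
\]
Then $S_i$ is the number of $j$ with $\ip{a_i}{b_j}\in V$. The numbers $1,z,\dots,z^D$ lie in $[1,e]$ and are at least $1/D^2$ apart, so $\|P\|\le(D+1)(4D^2)^D$. Since $n\le2^D$, the error is at most $2^{-D^2}\cdot2^{O(D\log D)}=o(1)$. Rounding solves the instance with $D+1=n^{o(1)}$ calls and $n^{1+o(1)}$ further time. An $O(n^{2-q})$-time KDE algorithm would therefore contradict Proposition~\ref{prop:chen}.
\end{proof}

\section{Taylor expansion: Rational Quadratic and $t$-Student kernels}

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
Let $\rho\ge1$, and let $N\ge1$ be an integer. If a polynomial $Q$ of degree at most $N$ satisfies $|Q((\ell/N)^\rho)|\le\eta$ for $\ell=0,\dots,N$, then $\|Q\|\le11^{\rho N}\eta$.
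\end{lemma}

\begin{proof}
The nodes $t_\ell=(\ell/N)^\rho$ lie in $[0,1]$, and $|t_\ell-t_k|\ge(|\ell-k|/N)^\rho$ because $\rho\ge1$. By Lagrange's formula,
\[
\|Q\|\le\eta\sum_{\ell=0}^N\prod_{k\ne\ell}\frac{1+t_k}{|t_\ell-t_k|}
\le\eta\,2^N\Bigl(\sum_{\ell=0}^N\frac{N^N}{\ell!\,(N-\ell)!}\Bigr)^{\rho}
=\eta\,2^N\Bigl(\frac{(2N)^N}{N!}\Bigr)^\rho\le(4e)^{\rho N}\eta .\qedhere
\]
\end{proof}

\subsection{Kernels with slowly varying Taylor coefficients}

\begin{theorem}\label{thm:taylor}
Let $A,\rho\ge1$ be constants. Suppose that $f(x)=\sum_{k\ge0}f_kx^{\rho k}$ whenever $x\ge0$ and $x^\rho\le1/(2A)$, and that $A^{-k}\le|f_k|\le A^k$ for all $k$. There is a constant $C=C(A,\rho)$ such that, for $D\ge\log n$, the problem $\IP(n,m,D)$ can be solved with $2D+1$ calls to $\KDE_f(n,m+2,1,C^{-D})$ and $n\cdot\poly(m,D)$ further time.
\end{theorem}

\begin{proof}
Put $r=1/(2000\cdot11^\rho A^3)$, $C=(Ar)^{-2}$ and $\eps=C^{-D}=(Ar)^{2D}$. The points
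\[
x_i=\frac{\bigl(a_i,\ \sqrt{D-\|a_i\|_2^2},\ 0\bigr)}{\sqrt{2D}},\qquad
y_j=\frac{\bigl(b_j,\ 0,\ \sqrt{D-\|b_j\|_2^2}\bigr)}{\sqrt{2D}}
\]
satisfy $\|x_i-y_j\|_2^2=1-\ip{a_i}{b_j}/D$. Fix a query $i$; the same calls serve all queries. Define
\[
w_j=\bigl(1-\ip{a_i}{b_j}/D\bigr)^\rho,\qquad \mu_k=\frac1n\sum_{j=1}^nw_j^k\in[0,1].
\]
Let $P(w)=\sum_{k=0}^Dc_kw^k$ take the value $1$ at $(1-s/D)^\rho$ for $s\in V$, and the value $0$ there for all other $s\in\{0,\dots,D\}$. Lemma~\ref{lem:interp} gives $\|P\|\le11^{\rho D}$, and
\begin{equation}\label{eq:count}
\#\{j:\ip{a_i}{b_j}\in V\}=\sum_{j=1}^nP(w_j)=n\sum_{k=0}^Dc_k\mu_k .
\end{equation}

It remains to estimate $\mu_0,\dots,\mu_D$. For $\theta\in[0,1]$, multiply all points by $(r\theta)^{1/(2\rho)}\le1$ and give each data point weight $1/n$. The kernel density at query $i$ is then $\sum_{k\ge0}f_kr^k\mu_k\theta^k$. The terms with $k>2D$ contribute at most $\sum_{k>2D}(Ar)^k\le\eps$ in absolute value. So one KDE call gives the value of
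\[
G(\theta)=\sum_{k=0}^{2D}f_kr^k\mu_k\,\theta^k
\]
to within $2\eps$. Make this call at $\theta=\ell/(2D)$ for $\ell=0,\dots,2D$, and let $\widehat G$ be the polynomial of degree at most $2D$ through the answers. Lemma~\ref{lem:interp}, with exponent $1$ and $N=2D$, gives $\|\widehat G-G\|\le2\eps\cdot121^D$. For $k\le D$ we have $|f_kr^k|\ge(r/A)^D$. Dividing the $k$-th coefficient of $\widehat G$ by $f_kr^k$ thus gives $\mu_k$ to within
\[
2\eps\,(121A/r)^D=2\,(121A^3r)^D .
\]
Since $n\le2^D$, the resulting error in \eqref{eq:count} is at most $2\,(242\cdot11^\rho A^3r)^D<1/4$. Rounding gives the exact count.
\end{proof}

\subsection{Hardness of the two kernels}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Theorem~\ref{thm:taylor} applies to the $t$-Student kernel with $f_k=(-1)^k$ and $A=1$. It applies to the Rational Quadratic kernel with $\rho=1$ and $A=\sigma$, because there $f_k=(-1)^k\prod_{h=0}^{k-1}\frac{\sigma+h}{1+h}$ and each factor lies in $[1,\sigma]$.

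In regime (1), apply it to $\OV(n,d)$ with $D=d$. We have $d+2\le C_1\log n$ and $C^d\le n^{C_2}$ for suitable constants $C_1,C_2$. In regime (2), apply it to the problem $\IP(n,m-2,D)$ of Proposition~\ref{prop:chen}, for which $C^D\le2^{D^2}<1/\eps$. In both regimes $D=n^{o(1)}$, so an $O(n^{2-q})$-time KDE algorithm would solve the hard problem in time $O(n^{2-q/2})$.
\end{proof}

\appendix

\section{Hardness of low-dimensional inner products}\label{app}

The following lemma is Chen's recursive encoding \cite{Che20}, in the form we need. It packs $h$ bits into one integer in such a way that inner products can still be decoded. The only outside fact used is Chebyshev's estimate that the number of primes up to $x$ is $\Omega(x/\log x)$.

\begin{lemma}\label{lem:pack}
Let $p$ be an integer larger than a suitable absolute constant, and put $L_h=p^{\,h\cdot8^{\log^*h}}$. For every $h\ge1$ there are maps $\varphi_h:\{0,1\}^h\to\{0,\dots,L_h-1\}$ and $\psi_h:\N\to\N$ such that
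\[
\psi_h\Bigl(\sum_{k=1}^p\varphi_h(\alpha_k)\,\varphi_h(\beta_k)\Bigr)=\sum_{k=1}^p\ip{\alpha_k}{\beta_k}
\qquad\text{for all }\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_p\in\{0,1\}^h .
\]
Both maps are computable in time polynomial in $L_h$ and the input length.
\end{lemma}

\begin{proof}
For $h=1$, take both maps to be the identity. For $h\ge2$, let $g=\lceil\log h\rceil$, so that $g<h$ and $\log^*g=\log^*h-1$. Put $L=L_g$ and $t=\lceil h/g\rceil$. Then $L\ge p$ and $L\ge2^g\ge h\ge t$. By Chebyshev's estimate, there are $t$ distinct primes $r_1,\dots,r_t$ in $(L^3,L^4]$.

Cut $\alpha\in\{0,1\}^h$ into pieces $\alpha^1,\dots,\alpha^t$ of $g$ bits, padding with zeros. Let $\varphi_h(\alpha)$ be the least nonnegative integer congruent to $\varphi_g(\alpha^\tau)$ modulo $r_\tau$ for every $\tau$. By the Chinese Remainder Theorem it is less than $L^{4t}$, and $L^{4t}\le L_h$ because $tg\le2h$.

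The sum $S=\sum_k\varphi_h(\alpha_k)\varphi_h(\beta_k)$ is congruent modulo $r_\tau$ to $\sum_k\varphi_g(\alpha_k^\tau)\varphi_g(\beta_k^\tau)$. The latter sum is less than $pL^2<r_\tau$, so it equals $S\bmod r_\tau$. By induction, $\psi_h(S)=\sum_{\tau=1}^t\psi_g(S\bmod r_\tau)$ has the required property. The primes can be found by a sieve and the maps at each level tabulated, in time $\poly(L_h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chen}]
Let $p=m-2$, $h=\lceil d/p\rceil$ and $D=L_h^3$. Given an instance of $\OV(n,d)$, cut each vector into $p$ blocks of $h$ bits, padding with zeros, and apply $\varphi_h$ to each block. The resulting vectors in $\N^p$ have squared norm at most $pL_h^2\le D$. By Lemma~\ref{lem:pack}, two original vectors are orthogonal exactly when their images have inner product in $V=\{S\le D:\psi_h(S)=0\}$. This reduces $\OV(n,d)$ to $\IP(n,m-2,D)$ in time $n\cdot\poly(D)$.

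It remains to check the size of $D$. Since $L_h\ge\max\{p,h\}$, we have $D\ge ph\ge d\ge\log n$. Since $m\le\log n\le d$, we have $h=O((\log n)/m)$, and hence
\[
\log D=O\Bigl(\frac{\log n}m\cdot\log m\cdot8^{\log^*n}\Bigr).
\]
By \eqref{eq:low}, it follows that $2\log D<\log\log(1/\eps)$ for large $n$, that is, $2^{D^2}<1/\eps$. Moreover $(\log m)/m\le m^{-1/2}\le10^{-\log^*n}$, so $\log D=o(\log n)$. The reduction therefore runs in time $n^{1+o(1)}$, and an $O(n^{2-q/2})$-time algorithm for $\IP(n,m-2,D)$ would contradict OVC.
\end{proof}

\end{document}
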